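\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\dimH}{\operatorname{dim}_{\mathrm H}}
\newcommand{\dimB}{\operatorname{dim}_{\mathrm B}}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt}
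\title{Arcs and percolation dimension\\of fractal percolation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension, the limit set of Mandelbrot's fractal
percolation almost surely contains an arc whenever it is not totally
disconnected. The result includes the critical retention probability and
was previously known in the plane. The smallest Hausdorff dimension of a
nondegenerate connected subset is a deterministic number $\gamma>1$. It is
attained by a simple curve that has finite $\gamma$-dimensional Hausdorff
measure and is $\beta$-H\"older for all $\beta<1/\gamma$. We identify
$\gamma$ with the growth exponent of the number of retained cubes in a
shortest chain of macroscopic diameter. The arguments also apply to
arbitrary random substitution rules and to scale-invariant Poisson cut-out
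sets.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:introduction}

We consider two questions about the limit set of Mandelbrot's fractal
percolation~\cite{Mandelbrot}: when does it contain a curve, and how small
can the Hausdorff dimension of that curve be? The second is Burdzy's
percolation dimension problem~\cite{Burdzy} for this set. The first is not
just a question of connectivity, since there are compact connected sets,
such as the pseudo-arc, that contain no arc.

Chayes, Chayes and Durrett~\cite{CCD} showed that the planar limit set
crosses the unit square with positive probability when the retention
probability is close to one, and that this persists at the critical value.
Versions in higher dimensions are due to Chayes, Chayes, Grannan and
Swindle~\cite{CCGS} and to Broman and Camia~\cite{BC08}. Broman and
Camia~\cite{BC10} also proved, in all dimensions, that nondegenerate
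connected components are present at their threshold. In these results a
crossing is a connected set, obtained as a decreasing intersection of
unions of cubes, and it comes with no parametrization. In the plane,
Meester~\cite{Meester} proved that a connected crossing can almost surely
be replaced by an arc, and Broman, Camia, Joosten and Meester~\cite{BCJM}
found H\"older curves using the criterion of Aizenman and
Burchard~\cite{AB}. Both arguments rely on planar topology.

In dimension $d\ge3$, one obtains arcs above the planar threshold by
restricting to a two-dimensional face. Ding, Gwynne and Zhuang~\cite{DGZ}
constructed paths at small retention probabilities when $d$ is large. To
our knowledge, it has remained open whether arcs appear at the same
threshold as connected sets in a given dimension $d\ge3$. The criterion
of~\cite{AB} requires a bound on the probability of many crossings of one
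annulus. Planar duality is not available for this purpose. Nor does the
van den Berg--Kesten inequality give such a bound directly, because
crossings that are disjoint at a fine level may share their coarse cubes.

Concerning dimension, Chayes~\cite{Chayes} and
Orzechowski~\cite{Orzechowski} bounded the box dimension of planar
crossings away from one, and~\cite{BCJM} treats their Hausdorff dimension.
Buczolich, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and
P\"oyht\"ari~\cite{BJJKP} proved that the limit set is purely unrectifiable
in every dimension. These results are bounds. They do not show that
shortest paths have a growth exponent, or that a curve of least dimension
exists.

Our method comes from Shiraishi's solution~\cite{Shiraishi} of the
dimension problem for the range of three-dimensional Brownian motion; see
B\"aumler and Hutchcroft~\cite{BH} for an independent proof that the
distance exponent exists in that setting. Shiraishi controls graph
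distances by comparing two meshes, takes limits along record scales, and
obtains the matching dimension bound from H\"older functions. One step
does not transfer. The range of a Brownian time cell is connected, so a
coarse path always lifts to a fine one, whereas a chain of retained cubes
may have no refinement. We therefore compare the meshes in the opposite
direction, and use a low quantile where he uses a mean. The record scales
then give compactness of shortest paths without any estimate on multiple
crossings.

To define the model, fix integers $d\ge2$ and $M\ge2$, and let
$p\in(0,1]$. For $n\ge0$, let $\cQ_n$ be the set of closed cubes
$M^{-n}(z+[0,1]^d)$, $z\in\Z^d$; these are the cubes of \emph{level} $n$.
The \emph{ancestor} of $Q\in\cQ_n$ at level $k\le n$ is the cube of $\cQ_k$
that contains $Q$. Each cube of level at least one is \emph{retained} with
probability $p$, independently of the others. A cube of level $n$ is
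\emph{open} if its ancestors at levels $1,\ldots,n$ are all retained. The
limit set is
\[
 C=\bigcap_{n\ge0}C_n,\qquad
 C_n=\bigcup\{Q\in\cQ_n:Q\subset[0,1]^d,\ Q\text{ is open}\}.
\]
A set is \emph{nondegenerate} if it has more than one point. Put
\[
 p_c=\inf\{p:\Pp_p(C\text{ has a nondegenerate connected subset})>0\}.
\]
Then $0<p_c<1$; see~\cite{CCD,BC10}.

Distances and diameters refer to the supremum norm $|\cdot|$. We write
$\dimH$ and $\dimB$ for Hausdorff and box dimension, and $\cH^s$ for
Hausdorff measure. A \emph{simple curve} is a continuous injective map
defined on $[0,1]$, and an \emph{arc} is its image. A finite family of
cubes is \emph{connected} if its union is connected. For $r>0$, let
\begin{equation}\label{eq:L}
 L_n(r)=\min\Bigl\{\#A:
 \begin{array}{l}
 A\text{ is a connected family of open level-$n$ cubes}\\
 \text{in }[0,1]^d\text{ with }\diam\bigcup A\ge r
 \end{array}\Bigr\},
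\end{equation}
where $\min\varnothing=\infty$.

\subsection{Main result}

The main theorem produces arcs throughout the percolating phase and
identifies their least dimension with the growth exponent of $L_n(r)$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $M\ge2$ and $p_c\le p<1$. There is a deterministic
$\gamma=\gamma(p)\in(1,\,d+\log_Mp]$ for which the following statements hold
almost surely on the event $\{C\ne\varnothing\}$.
\begin{enumerate}
\item Every nondegenerate connected subset of $C$ has Hausdorff dimension
at least $\gamma$.
\item There is a simple curve $\eta:[0,1]\to C$ that is $\beta$-H\"older
for all $0<\beta<1/\gamma$ and satisfies
\[
 \dimH\eta([0,1])=\dimB\eta([0,1])=\gamma,\qquad
 \cH^\gamma(\eta([0,1]))<\infty.
\]
\item For all sufficiently small $r>0$,
\[
 \lim_{n\to\infty}\frac{\log L_n(r)}{n\log M}=\gamma.
\]
\end{enumerate}
In particular, for every $p$, the set $C$ almost surely either is totally
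disconnected or contains an arc.
\end{theorem}

\begin{remark}
By (i), no nonconstant curve in $C$ is $\beta$-H\"older with
$\beta>1/\gamma$, so $1/\gamma$ is the supremum of the possible H\"older
exponents. The strict inequality $\gamma>1$ is deduced from~\cite{BJJKP}.
The identification of $\gamma$ in (i)--(iii) appears to be new also for
$d=2$.
\end{remark}

\subsection{Further results}

The arc can be made to cross any box that is slightly shorter than it is
wide. We also obtain some regularity of $\gamma$ as a function of $p$.

\begin{theorem}\label{thm:boxes}
\leavevmode
\begin{enumerate}
\item Let $p_c\le p<1$ and $0<a<1$. With positive probability, $C$ contains
a curve as in Theorem~\ref{thm:main}\textup{(ii)} that lies in
$[0,a]\times[0,1]^{d-1}$ and joins $\{x_1=0\}$ to $\{x_1=a\}$.
\item The function $\gamma$ is nonincreasing and right-continuous on
$[p_c,1)$.
\end{enumerate}
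\end{theorem}

Thus the thresholds for crossing such a box by a connected set and by an
arc both equal $p_c$. We do not prove this for $a=1$. Nor do we prove that,
for $d\ge3$, every realization with a connected crossing almost surely has
an arc crossing. Both problems are stated in Section~\ref{sec:questions}.

The proofs apply to two larger classes of sets. In a \emph{random
substitution}, each cube chooses which of its $M^d$ children are retained,
independently of all other cubes, according to one arbitrary law on
subsets. Deterministic rules are allowed, and $C$ and $L_n(r)$ are defined
as before. For a \emph{Poisson cut-out set}, let $\nu$ be the law of a
random open subset $D$ of $[-1,1]^d$, and let $\lambda>0$. Take a Poisson
process of triples $(x,r,D)$, with $x\in\R^d$ and $0<r\le1$, of intensity
$\lambda\,dx\,r^{-d-1}dr\,\nu(dD)$, and set
$\mathcal V=\R^d\setminus\bigcup(x+rD)$. When $D$ is a ball, this is the
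scale-invariant Boolean model; compare~\cite{BC10}.

\begin{theorem}\label{thm:other}
\leavevmode
\begin{enumerate}
\item For a random substitution, either $C$ is almost surely totally
disconnected, or statements \textup{(i)--(iii)} of Theorem~\ref{thm:main}
hold almost surely on $\{C\ne\varnothing\}$, with a deterministic
$\gamma\in[1,d]$.
\item For a Poisson cut-out set, either $\mathcal V$ is almost surely
totally disconnected, or there is a deterministic $\gamma\in[1,d]$ with the
following property. Almost surely, every bounded nondegenerate connected
subset of $\mathcal V$ has Hausdorff dimension at least $\gamma$, and
$\mathcal V$ contains a curve as in Theorem~\ref{thm:main}\textup{(ii)}.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

Here is an outline. Let $\ell_n$ be a fixed low quantile of the least
number of open level-$n$ cubes needed to cross an annulus of unit width,
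and let $\gamma$ be its lower growth exponent.
Proposition~\ref{prop:meshes} compares the levels $k\le n$. Outside an
event of small probability, a connected family of open level-$n$ cubes
that visits many level-$k$ cubes spends, on average, at least a constant
times $\ell_{n-k}$ of its members on each of them. The proof is a count of
lattice animals. When $\ell_{n-k}=\infty$, it reduces to the finite-size
argument for total disconnectedness used in~\cite{CCD,BC10}.

If connected sets exist, then $\ell_n$ is finite, and hence of order at
most $M^{dn}$. Lemma~\ref{lem:records} selects levels $n_j$ at which
$\ell_{n_j}/\ell_{n_j-k}\le M^{(\gamma+1/j)k}$ for every $k\le n_j$. Consider a
crossing of length at most $\ell_{n_j}$, traversed at constant speed. By
the mesh comparison, moving a distance of order $kM^{-k}$ takes a fraction
at least $M^{-(\gamma+1/j)k}$ of the total time. These crossings are
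therefore equicontinuous, and Proposition~\ref{prop:curve} extracts a
H\"older curve from them.

For the lower bound, Proposition~\ref{prop:chain} iterates the mesh
comparison. It shows that the chain distance generated by $|x-y|^s$
separates the points of $C$ when $s<\gamma$. The distance from a point is
then an $s$-H\"older function, and this forces nondegenerate connected
subsets to have dimension at least $s$. A zero--one law for the underlying
branching process completes the proof.

\subsection{Organization}

Section~\ref{sec:exponent} introduces the crossing exponent, compares two
meshes and selects the record levels. Section~\ref{sec:curves} proves
Theorem~\ref{thm:main}, together with Theorems~\ref{thm:boxes}(ii)
and~\ref{thm:other}(i). Section~\ref{sec:extensions} treats crossings of
boxes and Poisson cut-out sets. Section~\ref{sec:questions} lists some
problems that remain.

\section{The crossing exponent}\label{sec:exponent}

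In this section we define $\gamma$ and establish the only probabilistic
estimate on which the later arguments depend.

\subsection{Notation and crossing numbers}

Write $Q_0=[0,1]^d$ and $\Lambda_R=[-R,R]^d$. The \emph{index} of the cube
$Q=M^{-k}(z+Q_0)$ is $z$, and $Q^*$ denotes the union of the $3^d$ cubes of
level $k$ that meet $Q$. A \emph{chain} is a sequence of distinct cubes of
one level in which consecutive cubes intersect. A finite family is
connected exactly when any two of its cubes are joined by a chain within
the family. For $A\subset\cQ_n$ and $k\le n$, let $A^{(k)}$ be the family
of ancestors at level $k$ of the cubes of $A$. If $A$ is connected, then so
is $A^{(k)}$, and
\begin{equation}\label{eq:diameter}
 \diam\bigcup A\le M^{-k}\,\#A^{(k)}.
\end{equation}

We isolate the properties of the model that we need. Suppose that, for all
$0\le k\le n$, a random set of cubes of $\cQ_n$ is declared
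\emph{$k$-open}, and let \emph{open} mean $0$-open. For $Q\in\cQ_k$, let
$\cO(Q)$ be the set of all $k$-open cubes, of any level $n\ge k$, that are
contained in $Q^*$. We assume the following.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item An open cube of level $n$ is $k$-open for every $k\le n$, and its
ancestors are open.
\item For every cube $Q$, the image of $\cO(Q)$ under the map
$x\mapsto M^kx-z$ that takes $Q$ to $Q_0$ has the law of $\cO(Q_0)$.
\item For each $k$, the sets $\cO(Q)$ are independent as $Q$ ranges over
the level-$k$ cubes whose indices lie in one class of $\Z^d/5\Z^d$.
\end{enumerate}
Define the closed set
\[
 V=\bigcap_{n\ge0}\ \bigcup\{Q\in\cQ_n:Q\text{ is open}\}.
\]

For fractal percolation, and for any random substitution, we call
$Q\in\cQ_n$ $k$-open if its ancestors at levels $k+1,\ldots,n$ are all
retained. Then (A1)--(A3) hold. Since a point belongs to only finitely many
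unit cubes, $V$ is the union over $z\in\Z^d$ of the limit sets in the cubes
$z+Q_0$. These are translates of independent copies of $C$, and
$C\subset V$.

For $Q\in\cQ_k$ and $n\ge0$, define the \emph{crossing number} $X_n(Q)$ as
the least length of a chain of $k$-open cubes of level $k+n$, contained in
$Q^*$, whose first cube lies in $Q$ and whose last cube meets
$\partial Q^*$. It is infinite if there is no such chain. By (A2), it has
the law of $X_n:=X_n(Q_0)$. Set
\begin{equation}\label{eq:quantile}
 \delta=\tfrac14\,(2\cdot9^d)^{-2\cdot5^d},\qquad
 \ell_n=\min\{L\in\N:\Pp(X_n\le L)\ge\delta\},\qquad
 \gamma=\liminf_{n\to\infty}\frac{\log\ell_n}{n\log M}.
\end{equation}

The first lemma collects the elementary properties of these quantities.

\begin{lemma}\label{lem:basic}
For every $n$, we have $\ell_n\ge M^n$ and $\Pp(X_n<\ell_n)<\delta$. Either
$\ell_n\le(3M^n)^d$ for all $n$, in which case $\gamma\in[1,d]$, or
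$\ell_n=\infty$ for all large $n$, in which case $\gamma=\infty$.
\end{lemma}

\begin{proof}
The distance from $Q_0$ to $\partial Q_0^*$ is one, so $X_n\ge M^n$ by
\eqref{eq:diameter}. If $X_n$ is finite, it is at most $(3M^n)^d$, the
number of level-$n$ cubes in $Q_0^*$. Hence $\ell_n\le(3M^n)^d$ when
$\Pp(X_n<\infty)\ge\delta$, and $\ell_n=\infty$ otherwise. In both cases
the definition gives $\Pp(X_n<\ell_n)<\delta$. By (A1), the ancestors of a
crossing chain at level $n+1$ contain a crossing chain at level $n$.
Therefore $\Pp(X_n<\infty)$ is nonincreasing in $n$, which gives the
alternative.
\end{proof}

\subsection{Comparison of two meshes}

Put $c_0=1/(2\cdot5^d)$, and fix an integer $K$, depending only on $d$ and
$M$, such that
\begin{equation}\label{eq:K}
 c_0K\ge5,\qquad 2^K\ge\max\{8\cdot4^d/\delta,\ 2M^d\}.
\end{equation}
For integers $R\ge2$ and $0\le k\le n$, let $G_R(k,n)$ be the event that
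every connected family $A$ of open level-$n$ cubes in $\Lambda_R$ satisfies
\begin{equation}\label{eq:good}
 \#A^{(k)}\ge K(k+1)
 \quad\Longrightarrow\quad
 \#A\ge c_0\,\ell_{n-k}\,\#A^{(k)}.
\end{equation}
If $\ell_{n-k}=\infty$, this means that no such family has
$\#A^{(k)}\ge K(k+1)$. By \eqref{eq:K}, the conclusion of \eqref{eq:good}
implies $\#A\ge5\ell_{n-k}$.

The next proposition bounds the probability of failure uniformly in the
fine level $n$. It takes the place of the lifting estimate
in~\cite[Lemma~2.3]{Shiraishi}.

\begin{proposition}\label{prop:meshes}
For all integers $R\ge2$ and $0\le k\le n$,
\[
 \Pp\bigl(G_R(k,n)^c\bigr)\le(R/2)^d\,\delta\,2^{-k-2}.
\]
\end{proposition}

\begin{proof}
Call $Q\in\cQ_k$ \emph{cheap} if $X_{n-k}(Q)<\ell_{n-k}$. By (A2) and
Lemma~\ref{lem:basic}, this has probability less than $\delta$.

Let $B$ be a deterministic connected family of $m$ cubes of level $k$. Fix
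a class of $\Z^d/5\Z^d$ that contains the indices of $b\ge m/5^d$ of them,
and call these $b$ cubes \emph{selected}. Say that $B$ is \emph{bad} if at
least half of its selected cubes are cheap. By (A3) and the value of
$\delta$,
\[
 \Pp(B\text{ is bad})\le2^b\delta^{b/2}
 \le(2\sqrt\delta)^{m/5^d}=(2\cdot9^d)^{-m}.
\]
A connected family of $m$ cubes is the range of a walk of $2(m-1)$ steps
around a spanning tree, started from any one of its cubes. Each step has
fewer than $3^d$ possibilities, so at most $9^{dm}$ such families contain a
given cube. There are $(2RM^k)^d$ cubes of level $k$ in $\Lambda_R$. Thus
the probability that $\Lambda_R$ contains a bad family of at least
$K(k+1)$ cubes is at most
\[
 (2RM^k)^d\sum_{m\ge K(k+1)}2^{-m}
 =(R/2)^d\cdot2\cdot4^d\,2^{-K}\bigl(M^d2^{-K}\bigr)^k
 \le(R/2)^d\,\delta\,2^{-k-2},
\]
where we used \eqref{eq:K}.

Suppose that there is no such bad family, and let $A$ satisfy the
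hypothesis of \eqref{eq:good}. Then $A^{(k)}$ is not bad, so at least
$c_0\,\#A^{(k)}$ of its selected cubes are not cheap. Let $Q$ be one of
them. Since $\#A^{(k)}>3^d$, there is a chain in $A$ from a cube contained
in $Q$ to a cube not contained in $Q^*$. If a level-$n$ cube lies in the
interior of $Q^*$, then all level-$n$ cubes that meet it lie in $Q^*$. The
chain therefore stays in $Q^*$ up to and including its first cube that
meets $\partial Q^*$. Its cubes are $k$-open by (A1). It follows that $A$
has at least $X_{n-k}(Q)\ge\ell_{n-k}$ cubes in $Q^*$. The sets $Q^*$ for
distinct selected cubes are disjoint, and summing over them proves
\eqref{eq:good}.
\end{proof}

As a first consequence, the quantile gives an almost sure lower bound for
all families of macroscopic diameter.

\begin{corollary}\label{cor:lower}
Almost surely, for every $s<\gamma$, $r>0$ and $R\ge2$, the following holds
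for all large $n$. Every connected family $A$ of open level-$n$ cubes in
$\Lambda_R$ with $\diam\bigcup A\ge r$ satisfies $\#A\ge M^{sn}$.
\end{corollary}

\begin{proof}
It suffices to treat rational $s>0$ and integer $R$. Choose
$s'\in(s,\gamma)$ and $\varepsilon\in(0,1)$ with $s'(1-\varepsilon)>s$, and
let $k=\lceil\varepsilon n\rceil$. The probabilities in
Proposition~\ref{prop:meshes} are summable in $n$, so $G_R(k,n)$ holds for
all large $n$, almost surely. For large $n$, \eqref{eq:diameter} gives
$\#A^{(k)}\ge rM^k\ge K(k+1)$. Hence
$\#A\ge\ell_{n-k}\ge M^{s'(n-k)}\ge M^{sn}$.
\end{proof}

\subsection{Choice of normalization}

The right-hand side of \eqref{eq:good} is useful when $\ell_{n-k}$ is not
much smaller than $\ell_n$. The following choice of levels arranges this
for all $k$ at once. It is the selection of~\cite[Lemma~2.7]{Shiraishi},
with record minima in place of record maxima.

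\begin{lemma}\label{lem:records}
If $\gamma<\infty$, there are deterministic integers $n_1<n_2<\cdots$ such
that
\begin{equation}\label{eq:records}
 \ell_{n_j}\le M^{(\gamma+1/j)k}\,\ell_{n_j-k}
 \qquad(j\ge1,\ 0\le k\le n_j).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. The numbers $\ell_nM^{-(\gamma+1/j)n}$ are positive and finite by
Lemma~\ref{lem:basic}, and their lower limit is zero by
\eqref{eq:quantile}. There are therefore arbitrarily large $n$ at which the
sequence is smaller than at every earlier index. Choose $n_j$ among them,
larger than $n_{j-1}$ if $j\ge2$. Comparing the terms with indices $n_j$
and $n_j-k$ gives \eqref{eq:records}.
\end{proof}

\section{Curves of minimum dimension}\label{sec:curves}

We first construct a curve of upper box dimension at most $\gamma$, and
then prove the matching lower bound. These two steps use only (A1)--(A3).
Section~\ref{subsec:proof} applies them to fractal percolation.

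\subsection{Construction of a curve}

We use the following form of loop erasure, which
is~\cite[Lemma~3.1]{Shiraishi}. It is stated there for $\R^3$, and its
proof does not depend on the dimension.

\begin{lemma}\label{lem:arc}
Let $q\ge1$, and let $f:[0,1]\to\R^d$ satisfy $f(0)\ne f(1)$ and be
$\beta$-H\"older for all $0<\beta<1/q$. Then $f([0,1])$ contains a simple
curve from $f(0)$ to $f(1)$ that is $\beta$-H\"older for all
$0<\beta<1/q$.
\end{lemma}

When $\gamma<\infty$, call a simple curve \emph{admissible} if it is
$\beta$-H\"older for all $0<\beta<1/\gamma$ and there is $H<\infty$ such
that, for every $k\ge0$, its image is covered by at most $HM^{\gamma k}$
sets of diameter at most $M^{-k}$. The image then has upper box dimension
at most $\gamma$ and finite $\cH^\gamma$ measure. Admissibility is
preserved by similarities and by passing to a subarc with an affine change
of parameter.

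The next proposition obtains such a curve as a limit of shortest crossings
at the record levels.

\begin{proposition}\label{prop:curve}
Suppose that $\gamma<\infty$. There is an event $E$, determined by the open
cubes in $\Lambda_2$, with $\Pp(E)\ge\delta/2$, on which
\begin{equation}\label{eq:crossing-upper}
 X_k\le KM^{\gamma k}\qquad\text{for all }k\ge0,
\end{equation}
and $V\cap Q_0^*$ contains an admissible curve from $Q_0$ to
$\partial Q_0^*$.
\end{proposition}

\begin{proof}
Let $(n_j)$ be given by Lemma~\ref{lem:records}, and put
\[
 E_j=\{X_{n_j}\le\ell_{n_j}\}\cap\bigcap_{k=0}^{n_j}G_2(k,n_j),
 \qquad E=\limsup_{j\to\infty}E_j.
\]
By \eqref{eq:quantile} and Proposition~\ref{prop:meshes}, we have
$\Pp(E_j)\ge\delta-\delta\sum_{k\ge0}2^{-k-2}=\delta/2$. Hence
$\Pp(E)\ge\delta/2$. Fix a realization in $E$, and consider only the
infinitely many $j$ for which $E_j$ occurs.

Let $\pi_j$ be a chain that realizes $X_{n_j}$. Its length $N_j$ satisfies
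$2\le N_j\le\ell_{n_j}$. Let $f_j:[0,1]\to Q_0^*$ visit the centres of the
cubes of $\pi_j$, in order, at the times $i/(N_j-1)$, $0\le i<N_j$, and be
linear between these times. The segment between the centres of two
intersecting cubes of one level lies in their union. Thus the image of
$f_j$ lies in $\bigcup\pi_j$.

We first bound the oscillation of $f_j$. Let $k\le n_j$ and
$0\le t-u\le M^{-(\gamma+1/j)k}$. The set $f_j([u,t])$ is covered by a
family $A$ of consecutive cubes of $\pi_j$ with
\[
 \#A\le(t-u)(N_j-1)+3\le\ell_{n_j-k}+3\le4\ell_{n_j-k},
\]
by \eqref{eq:records}. Since $G_2(k,n_j)$ occurs and $c_0K\ge5$, this
forces $\#A^{(k)}<K(k+1)$. By \eqref{eq:diameter},
\begin{equation}\label{eq:modulus}
 |f_j(t)-f_j(u)|\le K(k+1)M^{-k}
 \quad\text{if }k\le n_j\text{ and }|t-u|\le M^{-(\gamma+1/j)k}.
\end{equation}
Next apply \eqref{eq:good} to the whole chain. With \eqref{eq:records},
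this gives
\begin{equation}\label{eq:count}
 \#\pi_j^{(k)}
 \le\max\Bigl\{K(k+1),\ \frac{\ell_{n_j}}{c_0\,\ell_{n_j-k}}\Bigr\}
 \le KM^{(\gamma+1/j)k}\qquad(k\le n_j),
\end{equation}
because $k+1\le M^k$, $\gamma\ge1$ and $c_0^{-1}\le K$.

By \eqref{eq:modulus}, the maps $f_j$ are equicontinuous. Pass to a
subsequence along which they converge uniformly to a map $f$. For each $k$
there are only finitely many possibilities for $\pi_j^{(k)}$. By a diagonal
argument, we may therefore also assume that $\pi_j^{(k)}$ is eventually
equal to a fixed family $B_k$. This family is connected and consists of
open cubes in $Q_0^*$. It includes a cube in $Q_0$ and a cube that meets
$\partial Q_0^*$. By \eqref{eq:count}, $\#B_k\le KM^{\gamma k}$, which
proves \eqref{eq:crossing-upper}.

The image of $f$ lies in $\bigcup B_k$ for every $k$, and hence in
$V\cap Q_0^*$. Also $f(0)\in Q_0$ and $f(1)\in\partial Q_0^*$. Passing to
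the limit in \eqref{eq:modulus}, we find that
\[
 |f(t)-f(u)|\le K(k+1)M^{-k}\qquad\text{whenever }|t-u|<M^{-\gamma k}.
\]
Taking the largest such $k$ shows that $f$ is $\beta$-H\"older for all
$\beta<1/\gamma$. Lemma~\ref{lem:arc}, with $q=\gamma$, gives a simple
curve in $f([0,1])$ with the same endpoints and the same range of H\"older
exponents. It is covered by every $B_k$, so it is admissible.
\end{proof}

\subsection{Chain distances and H\"older functions}

For $s>0$, define the \emph{cost} of a finite sequence $x_0,\ldots,x_m$ to
be $\sum_{l=1}^m|x_l-x_{l-1}|^s$. For a set $F\subset\R^d$ and $x,y\in F$,
let $D_s^F(x,y)$ be the infimum of the costs of the sequences in $F$ from
$x$ to $y$. This is a pseudometric with $D_s^F(x,y)\le|x-y|^s$. Its role
is that of the chain pseudometric in~\cite[Section~3.4]{Shiraishi}.

We show that it separates points below the exponent $\gamma$. The
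recursive splitting into separated pieces in the proof follows the idea
of the lower dimension bound in~\cite{AB}. The case $\gamma=\infty$ is
allowed.

\begin{proposition}\label{prop:chain}
Almost surely, for every $0<s<\gamma$ and every bounded $F\subset V$, we
have $D_s^F(x,y)>0$ for all distinct $x,y\in F$.
\end{proposition}

\begin{proof}
Define
\[
 k_1=1,\qquad r_i=\lceil\sqrt{k_i}\,\rceil,\qquad k_{i+1}=k_i+r_i,\qquad
 h_i=K(k_i+1)M^{-k_i}.
\]
By Proposition~\ref{prop:meshes} and the Borel--Cantelli lemma, almost
surely, for each integer $R\ge2$, the event $G_R(k_i,k_{i+1})$ occurs for
all large $i$. Fix such a realization, $s$ and $F$. Choose $R\ge2$ with
$F\subset\Lambda_{R-1}$, and choose $s'\in(s,\gamma)$. We have
$r_{i+1}/r_i\to1$ and $\log k_{i+1}=o(r_i)$. There is therefore $i_0$ such
that, for all $i\ge i_0$, the event $G_R(k_i,k_{i+1})$ occurs and
\begin{equation}\label{eq:branching}
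 \ell_{r_i}\ge M^{s'r_i},\qquad
 \frac{M^{s'r_i}}{(10K(k_{i+1}+1))^d}\ge\max\{2,\ M^{sr_{i+1}}\}.
\end{equation}

We claim that, for every $i\ge i_0$, each sequence $x_0,\ldots,x_m$ in $F$
of diameter at least $h_i$ has cost at least $M^{-sk_{i+1}}$. The proof is
by induction on $m$, for all $i\ge i_0$ together. The claim is immediate if
some step has length at least $M^{-k_{i+1}}$. This covers the case $m=1$.

Suppose now that all steps are shorter than $M^{-k_{i+1}}$. For each $l$,
choose an open cube of level $k_{i+1}$ that contains $x_l$, and let $A$ be
the family of chosen cubes. They lie in $\Lambda_R$. Disjoint cubes of this
level are at distance at least $M^{-k_{i+1}}$, so $A$ is connected. By
\eqref{eq:diameter}, $\#A^{(k_i)}\ge K(k_i+1)$. Hence \eqref{eq:good} and
\eqref{eq:branching} give $\#A\ge M^{s'r_i}$.

Let $Z$ be a maximal subset of $\{x_0,\ldots,x_m\}$ whose points have
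mutual distances greater than $4h_{i+1}$. The closed balls of radius
$4h_{i+1}$ about the points of $Z$ cover the sequence. Each of them meets
at most $(8K(k_{i+1}+1)+2)^d$ cubes of level $k_{i+1}$. By
\eqref{eq:branching},
\[
 \#Z\ge\max\{2,\ M^{sr_{i+1}}\}.
\]
For $z\in Z$, follow the sequence from $z$, forwards or backwards, towards
another point of $Z$. Stop at the first term whose distance from $z$ is at
least $h_{i+1}$. The resulting segment has diameter at least $h_{i+1}$.
Since the steps are shorter than $h_{i+1}$, it stays within distance
$2h_{i+1}$ of $z$. The segments for distinct points of $Z$ therefore have
no common step. There are at least two of them, so each has fewer than $m$
steps. By the induction hypothesis for $i+1$, the total cost is at least
\[
 M^{sr_{i+1}}M^{-sk_{i+2}}=M^{-sk_{i+1}}.
\]
This proves the claim. For $x\ne y$, choose $i\ge i_0$ with
$h_i\le|x-y|$. Then $D_s^F(x,y)\ge M^{-sk_{i+1}}>0$.
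\end{proof}

Separation of points gives the dimension bound, for connected sets that
need not be closed.

\begin{corollary}\label{cor:dimension}
Almost surely, every bounded nondegenerate connected set $\Gamma\subset V$
satisfies $\dimH\Gamma\ge\gamma$. If $\gamma=\infty$, then $V$ is almost
surely totally disconnected.
\end{corollary}

\begin{proof}
Take distinct $x,y\in\Gamma$ and $0<s<\gamma$, and put
$w=D_s^\Gamma(x,\cdot)$. Then $|w(a)-w(b)|\le|a-b|^s$ on $\Gamma$. Since
$\Gamma$ is connected, $w(\Gamma)$ contains the interval $[0,w(y)]$. Every
countable cover of $\Gamma$ by sets $U_l$ therefore satisfies
\[
 \sum_l(\diam U_l)^s\ge\sum_l\diam w(U_l\cap\Gamma)\ge w(y)>0,
\]
by Proposition~\ref{prop:chain}. Thus $\dimH\Gamma\ge s$, and we let
$s\uparrow\gamma$.

If $\gamma=\infty$, no such $\Gamma$ can exist in $\R^d$. The components of
$V$ are closed, and a nondegenerate closed connected subset of $\R^d$
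contains a nondegenerate compact connected set. All components are
therefore points.
\end{proof}

\subsection{Percolation dimension and growth of shortest paths}
\label{subsec:proof}

We now combine the two bounds, beginning with a general substitution rule.
The event that a limit set contains an admissible curve is the projection
of a Borel subset of the product of the configuration space and
$C([0,1],\R^d)$. It is analytic, and so measurable for the completed law.
The same applies to the similar events in Section~\ref{sec:extensions}.

\begin{proof}[Proof of Theorem~\ref{thm:other}\textup{(i)}]
Let $\gamma$ be defined by \eqref{eq:quantile}. If $\gamma=\infty$, then
$C\subset V$ is almost surely totally disconnected, by
Corollary~\ref{cor:dimension}. Suppose that $\gamma<\infty$. Then
$\gamma\in[1,d]$, and the same corollary gives statement (i) of
Theorem~\ref{thm:main}.

On the event $E$ of Proposition~\ref{prop:curve}, there is an admissible
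curve whose image is covered by the limit sets of finitely many unit
cubes. Their preimages are closed and cover $[0,1]$, so one of them
contains an interval. Thus one of these limit sets contains an admissible
curve. It follows that
\[
 q:=\Pp(C\text{ contains an admissible curve})>0.
\]
Let $Z_n$ be the number of open level-$n$ cubes in $Q_0$. This is a
Galton--Watson process, and compactness gives
$\{C\ne\varnothing\}=\{Z_n>0\text{ for all }n\}$. Its offspring number is
not identically one, since otherwise $C$ would be a point and $q$ would be
zero. Hence $Z_n\to\infty$ almost surely on $\{C\ne\varnothing\}$. Given
the first $n$ levels, the open level-$n$ cubes carry independent scaled
copies of $C$. Therefore
\[
 \Pp(C\ne\varnothing\text{ and $C$ contains no admissible curve})
 \le\E\bigl[(1-q)^{Z_n};\,Z_n>0\bigr]\longrightarrow0.
\]
An admissible curve $\eta$ in $C$ has upper box dimension at most $\gamma$
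and finite $\cH^\gamma$ measure. Together with statement (i), this proves
statement (ii).

For statement (iii), Corollary~\ref{cor:lower} shows that the lower limit
is at least $\gamma$, for every $r>0$. Conversely, the open level-$n$ cubes
in $Q_0$ that meet $\eta([0,1])$ cover this arc and form a connected
family. A set of diameter at most $M^{-n}$ meets at most $3^d$ cubes of
level $n$. Hence $L_n(r)\le3^dHM^{\gamma n}$ whenever
$r\le\diam\eta([0,1])$.
\end{proof}

It remains to identify the values of $p$ for which the exponent is finite,
and to prove its stated bounds.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:boxes}\textup{(ii)}]
Write $\gamma(p)$ for the exponent \eqref{eq:quantile} of fractal
percolation. For every $s\ge1$,
\begin{equation}\label{eq:criterion}
 \gamma(p)\le s
 \quad\Longleftrightarrow\quad
 \Pp_p(X_k\le KM^{sk})\ge\delta/2\ \text{ for all }k\ge0.
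\end{equation}
The forward implication is \eqref{eq:crossing-upper}. If $\gamma(p)>s$,
then Corollary~\ref{cor:lower}, applied with an exponent in
$(s,\gamma(p))$, shows that these probabilities tend to zero.

The constants $K$ and $\delta$ do not depend on $p$, and each probability
in \eqref{eq:criterion} is a nondecreasing polynomial in $p$. Thus
$\{p:\gamma(p)\le s\}$ is closed and contains every larger value of $p$
along with each of its points. This proves that $\gamma$ is nonincreasing
and right-continuous. By the preceding proof, $C$ has a nondegenerate
connected subset with positive probability exactly when
$\gamma(p)<\infty$, that is, when $\gamma(p)\le d$. Taking $s=d$, we
conclude that this happens exactly for $p\in[p_c,1]$. Statements (i)--(iii)
now follow for $p_c\le p<1$ from the preceding proof.

Since $\E Z_n=(pM^d)^n$, Markov's inequality and the Borel--Cantelli lemma
give $\dimH C\le d+\log_Mp$ almost surely on $\{C\ne\varnothing\}$. Hence
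$\gamma\le d+\log_Mp$. Finally, if $\gamma=1$, the arc in (ii) has finite
$\cH^1$ measure, and so is the image of a Lipschitz curve of positive
length. The main theorem of~\cite{BJJKP} implies that, for $p<1$, almost
surely $\cH^1(C\cap g([0,1]))=0$ for every Lipschitz map $g:[0,1]\to\R^d$.
Therefore $\gamma>1$.
\end{proof}

The same number is the threshold for the chain distances.

\begin{corollary}\label{cor:threshold}
Let $p_c\le p<1$. Almost surely on $\{C\ne\varnothing\}$, the function
$D_s^C$ is a metric for every $0<s<\gamma$, and is not a metric for any
$s>\gamma$.
\end{corollary}

\begin{proof}
The first assertion is Proposition~\ref{prop:chain}. For $s>\gamma$, take
$\eta$ from Theorem~\ref{thm:main}(ii), and choose $1/s<\beta<1/\gamma$.
The sequence $\eta(l/m)$, $0\le l\le m$, has cost $O(m^{1-\beta s})$. Hence
$D_s^C(\eta(0),\eta(1))=0$.
\end{proof}

\section{Crossings of boxes and Poisson cut-out sets}\label{sec:extensions}

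\subsection{Crossings of boxes}

Fractal percolation is not translation invariant. However, invariance
under translations by $M^{-m}\Z^d$ is recovered by retaining all cubes of
the first $m$ levels, which has positive probability in the unit cube.

\begin{proof}[Proof of Theorem~\ref{thm:boxes}\textup{(i)}]
Put $b=(1+a)/2$, and choose $m$ with $M^{-m}<b-a=1-b$. Let
\[
 V^{m}=\bigcap_{n\ge m}\ \bigcup\{Q\in\cQ_n:Q\text{ is $m$-open}\}.
\]
This set contains $V$ and depends only on the levels greater than $m$. Its
law is invariant under permutations of the coordinates and under
translations by $M^{-m}\Z^d$.

On the event $E$ of Proposition~\ref{prop:curve}, the set $V^m$ contains an
admissible curve of diameter at least one. Take a subarc of diameter $b$,
and let $i$ be a coordinate whose range on it has length $b$. Define
$v\in M^{-m}\Z^d$ as follows. For $l\ne i$, let $v_l$ be the largest grid
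value strictly below the minimum of coordinate $l$ on the subarc. Let $v_i$
be the smallest grid value that is at least the minimum of coordinate $i$.
After translation by $-v$, the coordinates $l\ne i$ take values in $(0,1)$,
and the range of coordinate $i$ contains $[0,a]$. A further subarc joins
$\{x_i=0\}$ to $\{x_i=a\}$ and satisfies $0<x_i<a$ between its endpoints.

There are only countably many pairs $(i,v)$. By invariance, with positive
probability $V^m$ contains such an arc with $i=1$ and $v=0$. Independently
and with positive probability, all cubes in $Q_0$ of levels $1,\ldots,m$
are retained. On this last event $V^m\cap(0,1)^d\subset C$. All points of
the arc other than its endpoint on $\{x_1=0\}$ lie in $(0,1)^d$, and $C$ is
closed. Hence the arc lies in $C$. It is admissible, and
Theorem~\ref{thm:main}(i) shows that it has dimension $\gamma$.
\end{proof}

\subsection{Poisson cut-out sets}

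For these sets it suffices to verify (A1)--(A3) and to identify $V$.

\begin{proof}[Proof of Theorem~\ref{thm:other}\textup{(ii)}]
Take $M=2$. Call $Q\in\cQ_n$ $k$-open if it is not covered by the sets
$x+rD$ of the process with $M^{-n}<r\le M^{-k}$. Property (A1) is
immediate, and (A2) follows from the invariance of $dx\,r^{-d-1}dr$ under
translations and dilations. A set with $r\le M^{-k}$ lies in an open cube
of side $2M^{-k}$. For distinct level-$k$ cubes $Q$ whose indices are
congruent modulo five, the sets $Q^*$ are at distance at least $2M^{-k}$.
No such set of the process meets two of them, which gives (A3).

Every cube that contains a point of $\mathcal V$ is open, so
$\mathcal V\subset V$. Conversely, let $y\in V$. For each $n$ there is a
point $y_n$ within distance $M^{-n}$ of $y$ that lies in no set of the
process with $r>M^{-n}$. These sets are open, so $y$ lies in none of them.
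Thus $V=\mathcal V$.

Corollary~\ref{cor:dimension} now gives total disconnectedness if
$\gamma=\infty$, and the dimension bound otherwise. When $\gamma<\infty$,
the event $E$ of Proposition~\ref{prop:curve} depends only on the sets that
meet $\Lambda_2$. Its translates by the vectors $(10l,0,\ldots,0)$,
$l\in\Z$, are independent and have the same positive probability. Almost
surely one of them occurs, and it provides the required curve.
\end{proof}

\section{Further questions}\label{sec:questions}

We end with three problems for fractal percolation that our arguments do
not settle.

\subsection{Crossing the whole cube}

The proof of Theorem~\ref{thm:boxes}(i) needs a margin $1-a>0$ in order to
align an arc with the grid. It gives no lower bound on the crossing
probability that is uniform as $a\uparrow1$.

\begin{question}
Let $d\ge3$ and $p=p_c$. Does $C$ contain, with positive probability, an
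arc that joins two opposite faces of $[0,1]^d$?
\end{question}

\subsection{Prescribed endpoints}

Our curves are limits of crossings whose length is at most a low quantile.
Two given points of one component might be joined only by much longer
chains, and then Proposition~\ref{prop:meshes} gives no equicontinuity.

\begin{question}
For $d\ge3$, is every component of $C$ arcwise connected, almost surely?
For $d\ge2$, can any two distinct points of a component be joined by a
curve of dimension $\gamma$?
\end{question}

\subsection{Dependence on the retention probability}

Theorem~\ref{thm:boxes}(ii) leaves open the possibility that $\gamma$ has
jumps, or intervals of constancy, above $p_c$.

\begin{question}
Is $\gamma$ continuous and strictly decreasing on $[p_c,1)$?
\end{question}

\end{document}
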